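# Network Quantile Regression without Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic network quantile regression model, the contemporaneous network effect has been estimated with instrumental variables, and its identification has been assumed. We show that instruments are unnecessary when spillovers are nonnegative. The model is globally identified on every network. If each node has its own coefficient functions, identification holds if and only if no two nodes follow only each other. For bounded outcomes we construct an estimator that converges at rate $m^{-1/2}$, where $m$ is the number of periods times the sum of the inverse degrees. It allows hubs, dense networks and a single cross-section. A lower bound valid on every network shows that the rate is minimax optimal. We also give confidence sets.

## 1 Introduction

Studies of contagion ask how strongly a unit responds to its peers, and whether the response is stronger in the tails. Zhu et al. (2019) study this question with lagged peer outcomes. Xu, Wang, Shin and Zheng (2024), henceforth XWSZ, add the contemporaneous peer average, which gives the dynamic network quantile regression (DNQR) model. In their stock market data this term is much larger than the lagged ones.

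The contemporaneous average is endogenous. Like Su and Yang (2011), XWSZ use the instrumental variable quantile regression (IVQR) of Chernozhukov and Hansen (2006). They assume that its moment equations have a unique root and a Jacobian of full rank. This assumption is substantive. Their instruments are network lags of past outcomes, while the lagged coefficients in their main specification are below 0.04 in absolute value. Section 2 gives a simple case in which every predetermined instrument fails. Canen and Chadha (2026) document related weaknesses in mean regression. It is therefore natural to ask whether the quantile network effect is identified at all, and how accurately it can be estimated.

We answer both questions for nonnegative spillovers. The source of identification is the independence of the shocks across nodes, which the DNQR model already assumes.

- **Identification (Theorem 1).** The coefficient functions are globally identified on every network, without instruments, covariates or moment conditions. For node-specific functions we characterize exactly the networks on which identification holds.
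- **Optimal estimation (Theorems 2 and 3).** With $T$ periods and degrees $n_i$, the minimax rate is $m^{-1/2}$, where $m=T\sum_i n_i^{-1}$. Under the customary bounds on column sums, it is attained once $m$ exceeds a power of the logarithm of the sample size. No estimator is uniformly consistent if $m$ stays bounded.

The main idea is to compare two candidates at a time. We multiply the residual sign of a node under one candidate by the residual sign of its neighbour under the other. If one candidate is true and the two quantile lines cross, the sign of the expected product reveals which one it is.

In mean regression, identification from uncorrelated shocks is well established; see Kelejian and Prucha (1999), Lee (2007), Graham (2008), Rose (2017), Kuersteiner and Prucha (2020) and Zeng (2026). Aquaro, Bailey and Pesaran (2021) treat unit-specific spatial coefficients by quasi-likelihood. The closest precedent for Theorem 1 that we know is Qian (2023), who globally identifies unit-specific responses to a common aggregate in a linear model. These arguments use additive errors. In the DNQR model the true residuals are generally dependent, only their signs are independent, and the moments are not polynomial in the parameters. Masten (2018) allows random coefficients in simultaneous equations but uses instruments. Hayes and Levin (2024) give minimax lower bounds for the linear-in-means model, and Jiang et al. (2025) give limit theorems for networks without a metric.

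Our estimator borrows the principle of estimation by pairwise tests from Birgé (2006) and Baraud, Birgé and Sart (2017). Our confidence sets use the pivotality of residual signs, as in Chernozhukov, Hansen and Jansson (2009).

Section 2 presents the model and its identification. Section 3 develops estimation and inference. Section 4 concludes and states the limitations. All proofs are in the Appendix.

**Notations:** $|v|$ is the Euclidean norm and $\mathbf I(\cdot)$ the indicator. For a matrix $A$, $|A|_2$ is the spectral norm, $|A|_F$ the Frobenius norm and $A_i$ the $i$th row. The vector $U_{-i}$ omits coordinate $i$, and $\operatorname{sgn}(0)=0$.

## 2 The Model

There are $N$ nodes and $T$ periods. Node $i$ follows $n_i\ge1$ other nodes, its neighbours. Put $w_{ij}=1/n_i$ if $i$ follows $j$, and $w_{ij}=0$ otherwise. The matrix $W=(w_{ij})$ is known and nonrandom. The network may be directed or disconnected. The DNQR model is

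$$Y_{it}=X_{it}^\top\beta(U_{it})+\gamma(U_{it})\bar Y_{it},\qquad \bar Y_{it}=\sum_j w_{ij}Y_{jt}. \tag{1}$$

For a filtration $(\mathcal F_t)$, the rank vector $U_t=(U_{it})_i$ is $\mathcal F_t$-measurable, uniform on $(0,1)^N$ and independent of $\mathcal F_{t-1}$. The covariates $X_{it}\in\mathbb R^p$ are $\mathcal F_{t-1}$-measurable. In XWSZ they consist of an intercept, node characteristics, $Y_{i,t-1}$, $\bar Y_{i,t-1}$ and exogenous common factors. We do not require stationarity.

To see how instruments can fail, take a ring network and suppose that only the intercept and $\gamma$ are nonzero. The pairs $(Y_{it},\bar Y_{it})$ then have a common law and are independent of $\mathcal F_{t-1}$. For $g\in[0,1]$, let $a(g)$ be the $\tau$-quantile of $Y_{it}-g\bar Y_{it}$. Then

$$P\{Y_{it}\le a(g)+g\bar Y_{it}\mid\mathcal F_{t-1}\}=\tau\quad\text{for all }i,t.$$

So every $g$ satisfies the IVQR conditions, whichever predetermined instruments are used.

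### 2.1 Propagation of Shocks

For identification we consider one period and give each node its own functions:

$$Y_i=Q_i(U_i,\bar Y_i),\qquad Q_i(u,d)=\alpha_i(u)+\gamma_i(u)d. \tag{2}$$

Conditionally on the covariates, (1) has this form. We call $(\alpha_i,\gamma_i)_{i\le N}$ a structure.

**Assumption 2.1.** (1) $U$ is uniform on $(0,1)^N$.

(2) The functions $\alpha_i,\gamma_i$ are continuous, and $0\le\gamma_i\le\rho$ for a constant $\rho\in(0,1)$.

(3) $Q_i(\cdot,d)$ is strictly increasing for each $d$ in the range $I_i$ of $\bar Y_i$.

Let $\Gamma(u)=\operatorname{diag}\{\gamma_i(u_i)\}$. System (2) has the unique, continuous solution $Y(u)=\{I-\Gamma(u)W\}^{-1}(\alpha_i(u_i))_i$. In particular, $I_i$ is an interval. Define $G=W(I-\rho W)^{-1}$.

**Lemma 2.1.** *If $u$ and $u'$ differ only in coordinate $j$, then*

$$Y_i(u')-Y_i(u)=\Pi_{ij}\{Q_j(u_j',\bar Y_j(u'))-Q_j(u_j,\bar Y_j(u'))\},\qquad \Pi=\{I-\Gamma(u)W\}^{-1}.$$

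*The same formula holds for $\bar Y_i$ with $W\Pi$ in place of $\Pi$. Entrywise, $W+W\Gamma(u)W\le W\Pi\le G$.*

### 2.2 Global Identification

Call $\{i,j\}$ a *closed pair* if $w_{ij}=w_{ji}=1$, so that the two nodes follow only each other.

**Theorem 1.** *Let two structures on the same network satisfy Assumption 2.1 and generate the same law of $Y$.*

*(i) They have the same functions $(\alpha_i,\gamma_i)$ at every node outside a closed pair.*

*(ii) If, within each structure, the members of every closed pair share their $\gamma$, then the structures coincide.*

*Conversely, every network with a closed pair admits two distinct structures that satisfy Assumption 2.1 and generate the same law.*

Model (1) has a common $\gamma$. Hence, on every network, the joint law of one period's outcomes and covariates determines $\gamma(\cdot)$. It also determines $\beta(\cdot)$ unless the covariates are collinear.

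**Remark.** On an undirected network, a common $\gamma$ of arbitrary sign is also identified, provided that $|\gamma|\le\rho<1/2$. This is proved at the end of Appendix A.1.

## 3 The Instrument-Free Estimation

Theorem 1 concerns the law of the whole network. We now show that one realization suffices for estimation.

### 3.1 The Estimator

Fix $\tau\in(0,1)$ and let $\theta^0=(\beta(\tau),\gamma(\tau))$. Define

$$n=NT,\quad L=\log n,\quad m=T\sum_i n_i^{-1},\quad \bar k=n/m,\quad \Lambda=|G|_2,\quad \nu=\min(\Lambda^2,\bar k).$$

Here $\bar k$ is the harmonic mean degree, and $\Lambda\ge1$ measures the influence of hubs. Also put

$$M=W+W^\top,\qquad \omega_i=\sum_jM_{ij}G_{ij},\qquad \varepsilon=(\nu L^4)^{-1},\qquad \mu=(\nu L^2)^{-1}.$$

These quantities depend only on the network, on $T$ and on the bound $\rho$.

For $\theta=(b,g)$ in $\Theta=[-C_0,C_0]^p\times[0,1]$, define

$$r_{it}(\theta)=Y_{it}-X_{it}^\top b-g\bar Y_{it},\qquad s_{it}(\theta)=\tau-\mathbf I\{r_{it}(\theta)\le0\},$$

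and let $s_t(\theta)=(s_{it}(\theta))_i$. The usual check loss is $J(\theta)=\sum_{i,t}r_{it}(\theta)s_{it}(\theta)$. For $e=(e_b,e_g)\in\mathbb R^{p+1}$, let $h(x;e)$ be the median of $0$, $x^\top e_b$ and $x^\top e_b+e_g$. Set

$$R(\theta)=\frac1m\sup_{|e|=1}\Big\{\sum_{i,t}\omega_ih(X_{it};e)s_{it}(\theta)\Big\}^2.$$

Let $\Theta_n\subset\Theta$ be an $n^{-2}$-net with $O(n^{2p+2})$ points.

**Step 1.** Discard candidates that pass near too few observations. Keep the set $\hat\Theta$ of $\theta\in\Theta_n$ for which

$$D(\theta):=\frac1{\varepsilon m}\sum_{i,t}\frac1{n_i}\Big(1-\frac{|r_{it}(\theta)|}{\varepsilon}\Big)_+\ge L^{-1/5}.$$

If no point qualifies, take $\hat\Theta=\Theta_n$.

**Step 2.** Measure the evidence against $\theta$ and in favour of $\theta'$ by

$$B(\theta,\theta')=\frac{\operatorname{sgn}(g'-g)}{\sqrt m}\sum_ts_t(\theta)^\top Ms_t(\theta')+R(\theta)-R(\theta')+\frac{\mu}{\sqrt m}\{J(\theta)-J(\theta')\}.$$

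**Step 3.** Choose $\hat\theta\in\arg\min_{\theta\in\hat\Theta}\max_{\theta'\in\hat\Theta}B(\theta,\theta')$.

The first term of $B$ is the sample version of the comparison behind Theorem 1. The term $R$ handles candidates whose quantile lines do not cross the true ones. The check loss excludes candidates that fit very badly. Its weight is small enough that its endogeneity bias does not affect the rate.

### 3.2 Asymptotic Theory

Write $Q_{it}(u,d)=X_{it}^\top\beta(u)+\gamma(u)d$. We take outcomes to be bounded and scaled to $[0,1]$. Some restriction on their range is inherent in the model, because quantile lines with different slopes eventually cross.

**Assumption 3.1.** (1) $|X_{it}|\le C_0$, $\theta^0\in\Theta$ and $0\le\gamma\le\rho<1$.

(2) Almost surely, for every $d\in[0,1]$, $Q_{it}(\cdot,d)$ maps $[0,1]$ into itself, with difference quotients in $[c_0,C_0]$, where $c_0>0$.

**Assumption 3.2.** $m\ge\Lambda^2\nu^4L^{18}$.

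We have not optimized the exponents. Assumption 3.2 holds in each of the following cases, for suitable constants $c$ and $C$.

- $\Lambda$ is bounded and $m\ge CL^{18}$. Bounded column sums of $W$ and $(I-\rho W)^{-1}$ imply that $\Lambda$ is bounded. Nothing else is required of the degrees or of $T$.
- The network is arbitrary and $T\ge C\bar k^5L^{18}$. This follows from $\Lambda^2\le N/(1-\rho)^2$.
- $T=1$, $\bar k$ is bounded and $\Lambda^2\le cN/L^{18}$, which allows large hubs.

Let $\mathcal E$ be the event that the smallest eigenvalue of $m^{-1}\sum_{i,t}n_i^{-1}X_{it}X_{it}^\top$ is at least $c_0$. This rank condition involves only the included covariates.

**Theorem 2.** *Under Assumptions 3.1 and 3.2, there is a constant $C$, depending only on $(\tau,p,\rho,c_0,C_0)$, such that for every $x>0$,*

$$P\big(\sqrt m\,|\hat\theta-\theta^0|>x\big)\le \frac Cx+\frac C{\log n}+P(\mathcal E^c).$$

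Thus $\hat\theta-\theta^0=O_p(m^{-1/2})$ when $n\to\infty$ and $P(\mathcal E)\to1$. For bounded $\bar k$ the rate is $(NT)^{-1/2}$. This includes the ring of Section 2, where IVQR does not identify $\gamma(\tau)$. Since $T=1$ is allowed, the estimator can also be applied period by period when the coefficient functions change over time.

The rate cannot be improved.

**Theorem 3.** *Let $c_0\le1/2$ and $C_0\ge2$. Fix any network, any $T$, and any rule that generates instruments and covariates from the past, with $|X_{it}|\le C_0$ and an intercept included. There are two versions of (1) satisfying Assumption 3.1 such that every estimator $\tilde\gamma$ obeys*

$$P\big(|\tilde\gamma-\gamma(\tau)|\ge c\,m^{-1/2}\big)\ge1/4$$

*under at least one of them. The constant $c>0$ depends only on $\tau$ and $\rho$.*

### 3.3 Inference

Define

$$\mathcal T(\theta)=m^{-1/2}\Big|\sum_ts_t(\theta)^\top Ms_t(\theta)\Big|+R(\theta).$$

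At $\theta^0$ the signs are independent centred Bernoulli variables. If the covariates are independent of all the ranks, the conditional law of $\mathcal T(\theta^0)$ can therefore be simulated exactly. With lagged outcomes, the bound $E\,\mathcal T(\theta^0)\le C$ in Lemma A.4 gives conservative critical values.

Let $c_\alpha=O_p(1)$ satisfy $P\{\mathcal T(\theta^0)>c_\alpha\}\le\alpha$. Let $\mathcal C$ be the closed $n^{-2}$-neighbourhood of

$$\{\theta\in\Theta_n:\ \mathcal T(\theta)\le c_\alpha,\ |\theta-\hat\theta|\le L/\sqrt m\}.$$

**Theorem 4.** *Suppose that Assumptions 3.1 and 3.2 hold, $n\to\infty$ and $P(\mathcal E)\to1$. Then $\liminf P(\theta^0\in\mathcal C)\ge1-\alpha$. If Assumption 3.2 holds with $\bar k$ in place of $\nu$, the diameter of $\mathcal C$ is $O_p(m^{-1/2})$.*

## 4 Conclusion

Independent ranks and non-crossing quantile lines identify nonnegative quantile network effects without instruments. The effective sample size, in the minimax sense, is $T\sum_i n_i^{-1}$.

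The results have limits. Omitted shocks shared by neighbours would violate the independence on which identification rests. Negative spillovers are covered only by the Remark in Section 2.2. We establish an optimal rate, but not efficiency or a normal limit. The estimator takes polynomial time for fixed $p$, but we have not studied its numerical performance.

## Appendix A: Proof of Lemmas and Theorems

### A.1 Proof of Lemma 2.1 and Theorem 1

Subtracting the two systems gives

$$Y(u')-Y(u)=Q(u',\bar Y(u'))-Q(u,\bar Y(u'))+\Gamma(u)W\{Y(u')-Y(u)\}.$$

Solving this equation and expanding $\Pi$ in its Neumann series proves Lemma 2.1. In particular, $\bar Y_i$ is nondecreasing in every rank.

For Theorem 1, mark the second structure with a tilde. Define

$$S_i(\tau)=\mathbf I\{Y_i>Q_i(\tau,\bar Y_i)\},\qquad \tilde S_i(\tau)=\mathbf I\{Y_i>\tilde Q_i(\tau,\bar Y_i)\},$$

and $\sigma_i(\tau)=\operatorname{sgn}\{\gamma_i(\tau)-\tilde\gamma_i(\tau)\}$. For $i\ne j$ and $\tau,\tau'\in(0,1)$, let

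$$\kappa=\operatorname{Cov}\{\tilde S_i(\tau),S_j(\tau')\}.$$

This number depends only on the law of $Y$, so it may be computed under either structure. Steps 1 and 2 use the first, under which $S_j(\tau')=\mathbf I(U_j>\tau')$.

**Step 1 (The lines meet).** Put $f(u,d)=Q_i(u,d)-\tilde Q_i(\tau,d)$. Equality of the laws gives $P\{f(U_i,\bar Y_i)>0\}=1-\tau$.

If $f(\tau,\cdot)>0$ throughout $I_i$, this event contains $\{U_i\ge\tau\}$. By continuity it also contains a nonempty open subset of $\{U_i<\tau\}$, which is impossible. The case $f(\tau,\cdot)<0$ is excluded in the same way. Hence $f(\tau,d^*)=0$ for some $d^*\in I_i$.

In particular, $\sigma_i(\tau)=0$ implies $\alpha_i(\tau)=\tilde\alpha_i(\tau)$ and $\kappa=0$.

**Step 2 (The sign of $\kappa$).** Suppose that $\sigma_i(\tau)=1$, and let $f(u,d)=0$ with $d\in I_i$. We claim that the affine function $f(u,\cdot)$ has positive slope. This is clear for $u=\tau$. If $u>\tau$, then $f(\tau,d)<0$, so $d<d^*$, while $f(u,d^*)>0$. If $u<\tau$, then $d>d^*$ and $f(u,d^*)<0$. The claim follows.

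Thus $\mathbf I\{f(u,\cdot)>0\}$ is nondecreasing on $I_i$ for every $u$, and so $\tilde S_i(\tau)$ is nondecreasing in $U_j$. Since $E\{S_j(\tau')\mid U_{-j}\}$ is constant, $\kappa$ is the mean of the conditional covariance given $U_{-j}$. That covariance is nonnegative, because both variables are nondecreasing in $U_j$.

Suppose further that $\bar Y_i$ is strictly increasing in $u_j$. The continuous function $u\mapsto f(u_i,\bar Y_i(u))$ is positive with probability $1-\tau\in(0,1)$, so it has a zero in the open cube. By the claim, raising $u_j$ from that zero makes the function positive, and lowering $u_j$ makes it negative. Both inequalities persist on an open set of $u_{-j}$. On that set the conditional covariance is positive, so $\kappa>0$.

The case $\sigma_i(\tau)=-1$ follows by reversing the order on $d$. In both cases $\sigma_i(\tau)\kappa\ge0$, and the inequality is strict if $\bar Y_i$ is strictly increasing in $u_j$.

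**Step 3 (Exchanging the structures).** Under the second structure, Steps 1 and 2 apply to node $j$. They give $-\sigma_j(\tau')\kappa\ge0$, and $\kappa=0$ if $\sigma_j(\tau')=0$. As the two structures play symmetric roles, we obtain the following rule.

> $(*)$ Let $j\ne i$ and $\sigma_i(\tau)\ne0$. If $\bar Y_i$ is strictly increasing in $u_j$ under at least one structure, then $\sigma_j(\tau')=-\sigma_i(\tau)$ for all $\tau'$.

**Step 4 (Paths of length two).** Let $\sigma_i(\tau)\ne0$, and let $j$ be a neighbour of $i$. Lemma 2.1 and $(*)$ give $\sigma_j\equiv-\sigma_i(\tau)$.

Suppose that $j$ has a neighbour $k\ne i$. Rule $(*)$ for $(j,k)$ gives $\sigma_k\equiv\sigma_i(\tau)$. On the other hand, $\gamma_j>0$ everywhere in the structure with the larger $\gamma_j$. In that structure $(W\Pi)_{ik}\ge w_{ij}\gamma_j(u_j)w_{jk}>0$. Rule $(*)$ for $(i,k)$ then gives $\sigma_k\equiv-\sigma_i(\tau)$, a contradiction.

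So $j$ follows only $i$. Starting the same argument from $j$ shows that $i$ follows only $j$. With Step 1, this proves (i). In a closed pair with a shared coefficient we have both $\sigma_j(\tau)=\sigma_i(\tau)$ and $(*)$, so $\sigma_i(\tau)=0$. This proves (ii).

For the converse, let $\{1,2\}$ be a closed pair and let $\zeta_i=\Phi^{-1}(U_i)$ be standard normal. Take $Y_2=\rho Y_1+\sqrt{1-\rho^2}\,\zeta_2$, and $Y_i=\zeta_i$ for $i\ne2$. Exchanging the roles of nodes 1 and 2 changes the structure but not the law. ∎

*Proof of the Remark.* Let $i$ have minimal degree and let $j$ be a neighbour of $i$. Every entry of $W^l$, $l\ge1$, is at most $w_{ij}$. Hence $(W\Pi)_{ij}\ge w_{ij}\{1-\rho/(1-\rho)\}>0$. The matrix $\operatorname{diag}(n_k)W\Pi$ is symmetric, so $(W\Pi)_{ji}>0$ as well. Steps 1–3 therefore apply to this pair and give $\gamma=\tilde\gamma$. Step 1 then identifies every $\alpha_k$. ∎

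### A.2 Lemmas for the Estimator

We assume that $n$ is large, since Theorem 2 is otherwise trivial. The constants $c,C>0$ may change from line to line. Write $E_t$ and $P_t$ for conditioning on $\mathcal F_{t-1}$.

A bound holds *with high probability* (whp) if, for each fixed $a$, its constants can be chosen so that it fails with probability at most $n^{-a}$. Polynomially many such bounds hold simultaneously. We use three standard inequalities (Freedman, 1975; Boucheron, Lugosi and Massart, 2013).

**(I1)** If martingale differences satisfy $|\zeta_l|\le b_l$ with $b_l$ predictable, then for each fixed $\lambda>0$, whp, $|\sum\zeta_l|\le\lambda\sum b_l^2+CL/\lambda$. For nonrandom $b_l$ this gives $C(L\sum b_l^2)^{1/2}$. By revealing the ranks one at a time, the latter bound applies to $\sum_t(f_t-E_tf_t)$ when each $f_t$ has bounded differences in $U_t$.

**(I2)** If martingale differences are bounded by $b$ and their conditional variances sum to at most a nonrandom $v$, then whp $|\sum\zeta_l|\le C(\sqrt{vL}+bL)$.

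**(I3)** If adapted variables lie in $[0,b]$ and their conditional means sum to $\Sigma$, then whp their sum lies between $\Sigma/2-CbL$ and $2\Sigma+CbL$.

**Lemma A.1.** *We have $|M|_2\le2\Lambda$, $T|M|_F^2\le4m$, $T|G|_F^2\le C\nu m$ and $T\operatorname{tr}G\le Cm$. Moreover, $n_i^{-1}\le\omega_i\le C$ and $T\sum_i\omega_i\le Cm$.*

*Proof.* The first two bounds follow from $0\le W\le G$ and $T|W|_F^2=m$. The rows of $G$ sum to $1/(1-\rho)$, so $T|G|_F^2\le C\bar km$. The identity $G=W+\rho WG$ gives $T|G|_F^2\le4\Lambda^2m$.

The eigenvalues of $W$ lie in the unit disc. By Schur's inequality, their squared moduli sum to at most $|W|_F^2$. Hence

$$\operatorname{tr}W=0,\qquad \operatorname{tr}W^l\le|W|_F^2\quad(l\ge2). \tag{A.1}$$

This bounds $\operatorname{tr}G$ and $\operatorname{tr}(WG)$ by $C|W|_F^2$. Finally, $\sum_jw_{ij}G_{ij}$ lies between $1/n_i$ and $C/n_i$. The terms $\sum_jw_{ji}G_{ij}$ lie in $[0,C]$ and sum over $i$ to $\operatorname{tr}(WG)$. ∎

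Now fix $\theta=(b,g)\in\Theta$, and write $\theta-\theta^0=\delta e$ with $|e|=1$ and $0\le\delta\le C$. We omit $t$ when working within one period. Put

$$\Delta=\gamma(\tau)-g,\qquad s^0=s(\theta^0),\qquad \xi=s(\theta)-s^0,\qquad z_i(d)=X_i^\top\{b-\beta(\tau)\}-\Delta d.$$

Thus $s_i^0=\tau-\mathbf I(U_i\le\tau)$, and $z_i$ is the gap between the candidate line and the true line. Let $h_i=\delta h(X_i;e)$. Then $h_i=z_i(d_i^*)$, where $d_i^*$ minimizes $|z_i|$ on $[0,1]$. Let $\bar Y_i^\tau$ be $\bar Y_i$ with $U_i$ set to $\tau$.

Given $U_{-i}$, let $H_i$ be the Lebesgue measure of the set of ranks $U_i$ for which $r_i(\theta)\le0$. Define $\pi_i=\tau-H_i$ and $q_i=P_t(0<H_i<1)$, and

$$\bar q=\frac1m\sum_{i,t}\frac{q_{it}}{n_i},\qquad \eta=\frac1m\sum_{i,t}\omega_ih(X_{it};e)^2,\qquad V=\sum_{i,t}E_t\pi_{it}^2.$$

Note that $\bar q\le1$, $\eta\le C$ and $\pi_i=E_t(\xi_i\mid U_{-i})$.

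**Lemma A.2.** *(i) The difference quotients of $r_i(\theta)$ in $U_i$ lie in $[c,C]$, and $s_i(\theta)=\tau-\mathbf I(U_i\le H_i)$ almost surely. Also $|\pi_i|\le C|z_i(\bar Y_i^\tau)|\le C\delta$, and $\pi_i$ is Lipschitz in $U_j$ with constant $C\delta G_{ij}$.*

*(ii) If $\sigma\in\{-1,0,1\}$ and $\sigma\Delta\ge|\Delta|-2n^{-2}$, then on $\mathcal E$,*

$$\sigma\sum_tE_t(\xi_t^\top Ms_t^0)\ge\delta m(c\bar q^2-C\sqrt\eta)-C.$$

*Proof.* From $\Pi=I+\Gamma W\Pi$ we get $\Pi_{ji}\le\rho\max_k\Pi_{ki}$ for $j\ne i$. So the maximum is $\Pi_{ii}\in[1,1/(1-\rho)]$, and $(W\Pi)_{ii}\le\rho\Pi_{ii}$. Since $0\le g\le1$, Lemma 2.1 gives the bounds on the difference quotients, and hence the formula for $s_i(\theta)$. At $U_i=\tau$ the residual equals $-z_i(\bar Y_i^\tau)$, which bounds $\pi_i$.

For $j\ne i$, the residual depends on $U_j$ only through $\{\gamma(U_i)-g\}\bar Y_i$. The difference quotients of $\bar Y_i$ in $U_j$ lie in $[c_0w_{ij},C_0G_{ij}]$. Therefore $H_i$ is Lipschitz in $U_j$. Where $0<H_i<1$, the residual vanishes at $U_i=H_i$. Comparing this equation at nearby values of $U_j$ gives, almost everywhere,

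$$\partial_j\pi_i=\lambda_{ij}\{\gamma(H_i)-g\}\,\mathbf I(0<H_i<1),\qquad cw_{ij}\le\lambda_{ij}\le CG_{ij}. \tag{A.2}$$

The function $\gamma=Q_i(\cdot,1)-Q_i(\cdot,0)$ is Lipschitz, so $|\gamma(H_i)-g|\le C\delta$. This proves (i).

For (ii), we first show that whenever $0<H_i<1$,

$$\gamma(H_i)-g=\lambda\Delta+\lambda'h_i\quad\text{with }\lambda\in[c,C],\ |\lambda'|\le C. \tag{A.3}$$

This is trivial if $H_i=\tau$. Otherwise let $\varphi(d)=Q_i(H_i,d)-Q_i(\tau,d)$, and let $\hat d$ be the value of $\bar Y_i$ at $U_i=H_i$. Then $\varphi(\hat d)=z_i(\hat d)$. Both functions are affine, so $\varphi'z_i-z_i'\varphi$ is constant in $d$. Evaluating it at $\hat d$ and at $d_i^*$ gives

$$\varphi(\hat d)\{\gamma(H_i)-g\}=\varphi'h_i+\Delta\,\varphi(d_i^*).$$

On $[0,1]$ the ratio $\varphi/(H_i-\tau)$ lies in $[c_0,C_0]$, and (A.3) follows.

Let $\psi(u)=\min(u,\tau)-u\tau$. Integration by parts gives

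$$E_t(\xi_is_j^0)=E_t(\pi_is_j^0)=E_t\{\psi(U_j)\partial_j\pi_i\}.$$

Since $\psi(u)\ge c\min(u,1-u)$, every event $A$ satisfies $E_t\{\psi(U_j)\mathbf I(A)\}\ge cP_t(A)^2$. With (A.2) and (A.3), this yields

$$\sigma E_t(\xi_is_j^0)\ge c|\Delta|w_{ij}q_i^2-CG_{ij}(|h_i|+n^{-2}).$$

Multiply by $M_{ij}$ and sum over $i,j,t$. By Jensen's inequality, Cauchy–Schwarz and Lemma A.1, the sum is at least $c|\Delta|m\bar q^2-C\delta m\sqrt\eta-C$.

Finally, $|x^\top e_b|\le|h(x;e)|+|e_g|$. Taking $L^2$ norms with weights $1/(mn_i)$ gives $\sqrt{c_0}\,|e_b|\le\sqrt\eta+|e_g|$ on $\mathcal E$. Hence $|\Delta|=\delta|e_g|\ge\delta(c-C\sqrt\eta)$, which proves (ii). ∎

By part (i), there is a constant $\delta_0>0$ such that $\delta\le\delta_0$ implies $|\pi_i|\le\min(\tau,1-\tau)/2$. In that case $\bar q=1$.

Let $\bar z_{it}=z_{it}(E_t\bar Y_{it})$. We have $|\bar Y_i-\bar Y_i^\tau|\le CG_{ii}$, and the Efron–Stein inequality bounds the conditional variance of $\bar Y_i$ by $C|G_i|^2$. Consequently

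$$V\le C\delta^2n,\qquad V\le C\sum_{i,t}\bar z_{it}^2+C\delta^2\nu m. \tag{A.4}$$

**Lemma A.3.** *With high probability,*

$$\Big|\sum_t\{\xi_t^\top Ms_t^0-E_t(\xi_t^\top Ms_t^0)\}\Big|\le C\Big(\frac{\delta m}{\sqrt L}+\sqrt m+\frac{\mu V}{L}\Big).$$

*The last term can be omitted if $m\ge\Lambda^2\bar kL^2$.*

*Proof.* Put $\bar\pi=E_t\pi$ and split $\xi=(\xi-\pi)+(\pi-\bar\pi)+\bar\pi$. The first and third parts contribute terms with conditional mean zero.

*First part.* Let $F(M)=\sum_t(\xi_t-\pi_t)^\top Ms_t^0$. We condition on the complement of a random sparse set, a device also used by Dagan et al. (2021).

Colour the nodes independently and uniformly with $K=\lceil\nu L^3\rceil$ colours. For a colouring $\chi$, let $M^\chi$ be $M$ with the entries between nodes of the same colour set to zero. Then $M=(1-1/K)^{-1}E_\chi M^\chi$.

Fix $\chi$ and a colour class $S$. For $i\in S$, define

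$$v_i=(M^\chi s^0)_i,\qquad H_i^S=E_t(H_i\mid U_{S^c}),\qquad \varrho_i^2=\sum_{j\in S\setminus\{i\}}G_{ij}^2.$$

Neither $v_i$ nor $H_i^S$ depends on $U_S$. By (I1) and Lemma A.2(i), whp,

$$|v_i|\le C\sqrt L\,|M_i|,\qquad |H_i-H_i^S|\le a_i:=C\delta\sqrt L\,\varrho_i.$$

We may therefore truncate $v_i$ at the first bound, which is at most $C\sqrt L\Lambda$. Under the second bound, $\xi_i-\pi_i$ differs from

$$\zeta_i=\mathbf I(U_i\le\tau)-\mathbf I(U_i\le H_i^S)-(\tau-H_i^S)$$

by at most $\mathbf I(|U_i-H_i^S|\le a_i)+a_i$.

In each period, reveal $U_{S^c}$ first and then the ranks in $S$. The $\zeta_i$ are martingale differences with conditional variances at most $C\delta$. Apply (I2) to $\sum_{t,\,i\in S}v_{it}\zeta_{it}$, and (I3) to the error indicators weighted by $|v_{it}|$. Summing over the classes and using Cauchy–Schwarz gives, whp,

$$|F(M^\chi)|\le b(\chi):=C\Big\{L\sqrt{K\delta m}+KL^{3/2}\Lambda+\delta L\sqrt m\Big(T\sum_i\varrho_i^2\Big)^{1/2}\Big\}.$$

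Now $E_\chi T\sum_i\varrho_i^2\le T|G|_F^2/K\le Cm/L^3$, and $L\sqrt{K\delta m}\le\delta m/\sqrt L+KL^{5/2}$. Assumption 3.2 then gives $E_\chi b(\chi)\le C(\delta m/\sqrt L+\sqrt m)$.

Since $|F(M^\chi)|\le4n$, we have $E\{|F(M^\chi)|-b(\chi)\}_+\le4n^{1-a}$ for every $\chi$. Convexity and Markov's inequality yield $|F(M)|\le2E_\chi b(\chi)+2$ whp.

*Second part.* In $\sum_i(Ms^0)_i(\pi_i-\bar\pi_i)$, clip the two factors at $\pm C\sqrt L|M_i|$ and $\pm C\delta\sqrt L|G_i|$ respectively. By (I1), this changes the sum with conditional probability at most $n^{-a}$. It therefore changes the total of the conditional means by at most $Cn^{1-a}$.

Changing $U_k$ alters the clipped sum by at most

$$b_k=C\delta\sqrt L\sum_i\big(M_{ik}|G_i|+|M_i|G_{ik}\big).$$

Lemma A.1 gives $T\sum_kb_k^2\le C\delta^2L\Lambda^2\nu m$. By (I1), the centred sum over $t$ is whp at most $C\delta L\Lambda\sqrt{\nu m}\le C\delta m/\sqrt L$ in absolute value.

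*Third part.* Here $\sum_t|M\bar\pi_t|^2\le4\Lambda^2V$. By (I1), whp,

$$\Big|\sum_t\bar\pi_t^\top Ms_t^0\Big|\le4\lambda\Lambda^2V+CL/\lambda.$$

Suppose that $m\ge\Lambda^2\bar kL^2$, which holds when $\nu=\bar k$. Using $V\le C\delta^2n$ and optimizing $\lambda$ gives the bound $C\delta\Lambda\sqrt{nL}\le C\delta m/\sqrt L$. If instead $\nu=\Lambda^2$, take $\lambda=\mu/(\Lambda^2L)$. The bound becomes $4\mu V/L+C\nu^2L^4$, and $\nu^2L^4\le\sqrt m$. ∎

**Lemma A.4.** *(i) $E\,\mathcal T(\theta^0)\le C$, and whp $R(\theta)\ge c\delta^2\eta^2m-R(\theta^0)-C$.*

*(ii) Outside one event of probability at most $C/L^2$, which does not depend on $\theta$, whp*

$$\mu\{J(\theta)-J(\theta^0)\}\ge c\mu V-C\delta m/L-C.$$

*(iii) With high probability, $D(\theta)\le C\{\bar q+\eta+\mu V/(mL)+L^{-1/2}\}$. If $\delta\le\delta_0$, then whp $D(\theta)\ge c$.*

*Proof.* Write $r_i^0=r_i(\theta^0)$ and $z_i=z_i(\bar Y_i)$, so that $r_i(\theta)=r_i^0-z_i$. The ratio $r_i^0/(U_i-\tau)$ lies in $[c_0,C_0]$.

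(i) As $M$ has zero diagonal, $E(\sum_ts_t^{0\top}Ms_t^0)^2\le CT|M|_F^2\le Cm$. By Azuma's inequality and Lemma A.1, the process

$$e\mapsto m^{-1/2}\sum_{i,t}\omega_ih(X_{it};e)s_{it}^0$$

has sub-Gaussian increments with parameter $C|e-e'|$. It vanishes at $e=0$. Dudley's entropy bound on the unit ball gives $ER(\theta^0)\le C$.

If $h_i\ne0$, then $z_i$ has the sign of $h_i$ and $|z_i|\ge|h_i|$. Hence, for small $c$,

$$-h(X_i;e)\xi_i\ge|h(X_i;e)|\,\mathbf I\{0<\operatorname{sgn}(h_i)(U_i-\tau)<c|h_i|\}.$$

By (I3), the $\omega$-weighted sum of the right side is whp at least $c\delta\eta m-CL$. Thus $\sqrt{R(\theta)}+\sqrt{R(\theta^0)}+C\ge c\delta\eta\sqrt m$. Squaring proves (i).

(ii) The identity of Knight (1998) reads

$$J(\theta)-J(\theta^0)=-\sum_{i,t}z_{it}s_{it}^0+\sum_{i,t}\int_0^{z_{it}}\{\mathbf I(r_{it}^0\le y)-\mathbf I(r_{it}^0\le0)\}\,dy.$$

Each integral is nonnegative. By (I1), whp $|z_i-\bar z_i|\le C\delta\sqrt L|G_i|$. Where $|\bar z_i|$ exceeds twice this bound, the integral is at least

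$$\tfrac14|\bar z_i|\,\mathbf I\{0<\operatorname{sgn}(\bar z_i)(U_i-\tau)<c|\bar z_i|\}.$$

By (I3) and Lemma A.1, the integrals sum whp to at least $c_1\sum\bar z_{it}^2-C\delta^2L\nu m-CL$, for a constant $c_1>0$. By (I1), whp $|\sum\bar z_{it}s_{it}^0|\le(c_1/2)\sum\bar z_{it}^2+CL$.

The remaining term is at most $\delta|\Xi|$ in absolute value, where $\Xi=\sum(\bar Y_{it}-E_t\bar Y_{it})s_{it}^0$. Replacing $\bar Y_i-E_t\bar Y_i$ by $f_i=\bar Y_i^\tau-E_t\bar Y_i$ changes $\Xi$ by at most $CT\operatorname{tr}G\le Cm$. Each $f_is_i^0$ has mean zero given $U_{-i}$. For $i\ne j$, integrating out $U_j$ and $U_i$ in turn shows that

$$E_t(f_is_i^0f_js_j^0)=E_t\{(f_i-f_i|_{U_j=\tau})(f_j-f_j|_{U_i=\tau})s_i^0s_j^0\}\le CG_{ij}G_{ji}.$$

Also $E_tf_i^2\le C|G_i|^2$, and different periods are orthogonal. So $E\Xi^2\le C(m^2+\nu m)$, and $|\Xi|\le\nu mL$ outside an event of probability at most $C/L^2$.

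Together with (A.4), these bounds give $J(\theta)-J(\theta^0)\ge cV-C\delta\nu mL-CL$. Multiplying by $\mu$ proves (ii).

(iii) Let $\bar D$ be $D$ with each summand replaced by its $E_t$-mean. Changing $U_k$ alters $\sum_in_i^{-1}(1-|r_i|/\varepsilon)_+$ by at most $C\varepsilon^{-1}(n_k^{-1}+\sum_in_i^{-1}G_{ik})$. By (I1) and Assumption 3.2, whp

$$|D-\bar D|\le\frac{C\Lambda\sqrt L}{\varepsilon^2\sqrt m}\le\frac C{\sqrt L}.$$

By Lemma A.2(i), the mean of $(1-|r_i|/\varepsilon)_+$ given $U_{-i}$ is at most $C\varepsilon$. If $\delta\le\delta_0$, it is at least $c\varepsilon$. This proves the lower bound on $D$.

For the upper bound, this conditional mean vanishes unless $0<H_i<1$ or the event

$$A_i=\{0\le r_i|_{U_i=0}<\varepsilon\}\cup\{-\varepsilon<r_i|_{U_i=1}\le0\}$$

occurs. Hence $\bar D\le C\bar q+Cm^{-1}\sum_{i,t}n_i^{-1}P_t(A_{it})$. Put $c_2=c_0\min(\tau,1-\tau)/2$, and split the last sum into three groups.

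- Suppose $n_i>\nu L^3$. On $A_i$ we have $|\pi_i|\ge\min(\tau,1-\tau)$. These terms sum to at most $CV/(\nu L^3)=C\mu V/L$.
- Suppose $|h_i|>c_2$. These terms sum to at most $C\sum\omega_ih_{it}^2\le C\eta m$.
- In the remaining case, the affine function $d\mapsto Q_i(0,d)-X_i^\top b-gd$ is at most $-c_2$ at $d_i^*$. If it is nonnegative anywhere in $[0,1]$, its slope is at least $c_2$ in absolute value. So the first event in $A_i$ confines $\bar Y_i|_{U_i=0}$ to an $\mathcal F_{t-1}$-measurable interval of length $C\varepsilon$. This variable grows at rate at least $c_0/n_i$ in a neighbour's rank. The event therefore has probability at most $C\varepsilon n_i\le C/L$. The second event is symmetric. These terms sum to at most $Cm/L$.

Adding the three bounds proves (iii). ∎

### A.3 Proof of Theorem 2

Choose $\theta^*=(b^*,g^*)\in\Theta_n$ within $n^{-2}$ of $\theta^0$. By Lemma A.2(i), all residual signs at $\theta^*$ and $\theta^0$ agree with probability at least $1-C/n$. Also $|J(\theta^*)-J(\theta^0)|\le C/n$.

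We work on the event where this agreement holds, $\mathcal E$ occurs, and the bounds of Lemmas A.3 and A.4 hold for all $\theta\in\Theta_n$. Its complement has probability at most $C/L^2+P(\mathcal E^c)$. On this event, $\theta^*\in\hat\Theta$ by Lemma A.4(iii).

Let $Z=1+\mathcal T(\theta^0)$, so that $EZ\le C$. The sign $\sigma=\operatorname{sgn}(g^*-g)$ meets the condition of Lemma A.2(ii). Combine that lemma with Lemmas A.3 and A.4(ii). The term $C\mu V/L$ is absorbed by $c\mu V$, and for every $\theta\in\Theta_n$ we obtain

$$B(\theta,\theta^*)\ge\delta\sqrt m\big(c\bar q^2-C\sqrt\eta-CL^{-1/2}\big)+\frac{c\mu V}{\sqrt m}+R(\theta)-CZ. \tag{A.5}$$

**Case 1: $\delta\le\delta_0$.** Here $\bar q=1$. If $\eta$ is below a sufficiently small constant, (A.5) gives $B(\theta,\theta^*)\ge c\delta\sqrt m-CZ$. Otherwise Lemma A.4(i) gives

$$B(\theta,\theta^*)\ge c\delta^2m-C\delta\sqrt m-CZ\ge\delta\sqrt m-CZ.$$

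**Case 2: $\delta>\delta_0$ and $\theta\in\hat\Theta$.** The first term of (A.5) is always at least $-C\sqrt m$. If $\eta>1/L$, then $R(\theta)\ge cm/L^2-CZ$. If $\mu V>m\sqrt L$, the second term exceeds $c\sqrt{mL}$. Since $\sqrt m\ge L^9$, either condition gives $B(\theta,\theta^*)\ge\sqrt m-CZ$.

If neither condition holds, Lemma A.4(iii) and $D(\theta)\ge L^{-1/5}$ force $\bar q\ge cL^{-1/5}$. Then (A.5) gives $B(\theta,\theta^*)\ge c\sqrt m\,L^{-2/5}-CZ$.

The two cases show that

$$B(\theta,\theta^*)\ge c\sqrt m\,\min(|\theta-\theta^0|,1/L)-CZ\qquad\text{for all }\theta\in\hat\Theta. \tag{A.6}$$

The function $B$ is antisymmetric, so (A.6) implies $\max_{\theta'\in\hat\Theta}B(\theta^*,\theta')\le CZ$. By the definition of $\hat\theta$, it follows that $B(\hat\theta,\theta^*)\le CZ$. Applying (A.6) at $\hat\theta$ gives

$$\min(|\hat\theta-\theta^0|,1/L)\le CZ/\sqrt m.$$

When $Z\le L$, the right side is smaller than $1/L$, and so $\sqrt m|\hat\theta-\theta^0|\le CZ$. Markov's inequality for $Z$ completes the proof. ∎

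### A.4 Proof of Theorem 3

For $0\le a\le\rho$, take

$$Q^a(u,d)=u+a\,u(1-u)(d-\tfrac12).$$

This is model (1) with $\gamma(u)=au(1-u)$ and zero coefficients on all covariates other than the intercept. It satisfies Assumption 3.1. At $a=0$ the outcomes are independent and uniform.

Let $F(\cdot,d)$ be the inverse of $Q^a(\cdot,d)$. The map from outcomes to ranks is a smooth bijection of the unit cube. Since $\partial_dF=-\gamma(F)\partial_yF$, one period has density

$$\prod_i\partial_yF(y_i,\bar y_i)\cdot\det(I-\Gamma W),\qquad \Gamma=\operatorname{diag}\{\gamma(F(y_i,\bar y_i))\}.$$

The function $\partial_yF(\cdot,d)$ integrates to one, is at least $2/3$, and differs from one by at most $Ca|d-\frac12|$. At $a=0$, $Y_i$ is independent of $\bar Y_i$. Therefore

$$-E_0\log\partial_yF(Y_i,\bar Y_i)\le Ca^2E_0(\bar Y_i-\tfrac12)^2\le Ca^2/n_i.$$

By (A.1) and $0\le\gamma\le a/4$,

$$-\log\det(I-\Gamma W)=\sum_{l\ge2}\frac{\operatorname{tr}\{(\Gamma W)^l\}}l\le a^2|W|_F^2.$$

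The rule generating covariates and instruments is the same in both models. By the chain rule, the Kullback–Leibler divergence between the laws of the full data is at most $Ca^2m$.

Since $m\ge1$, we can take $a=c/\sqrt m\le\rho$ with divergence at most $1/2$. By Pinsker's inequality, the total variation distance is then at most $1/2$. The two values of $\gamma(\tau)$ differ by $a\tau(1-\tau)$. Under at least one of the two laws, any estimator therefore errs by at least half this amount with probability at least $1/4$. ∎

### A.5 Proof of Theorem 4

With probability tending to one, $\mathcal T(\theta^*)=\mathcal T(\theta^0)$ and, by Theorem 2, $|\theta^*-\hat\theta|\le L/\sqrt m$. This proves the coverage statement.

With probability tending to one, every accepted grid point also has $\delta\le2L/\sqrt m\le\delta_0$. For such points, $|\xi_{it}|\le\mathbf I(|U_{it}-\tau|\le CL/\sqrt m)$. These indicators are independent and $M$ has zero diagonal. Under the stronger assumption it follows that, uniformly over such points,

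$$\sum_t\xi_t^\top M\xi_t=O_p(\bar kL^2)=O_p(\sqrt m).$$

The stronger assumption also removes $V$ from Lemma A.3. Case 1 of Appendix A.3 then applies without the check loss and gives

$$m^{-1/2}\Big|\sum_ts_t(\theta)^\top Ms_t^0\Big|+R(\theta)\ge c\delta\sqrt m-CZ.$$

Finally, with $s=s_t(\theta)$,

$$2s^\top Ms^0=s^\top Ms+s^{0\top}Ms^0-\xi^\top M\xi.$$

The left side of the preceding inequality is thus at most $\mathcal T(\theta)+Z+O_p(1)\le c_\alpha+O_p(1)$. Hence $\delta=O_p(m^{-1/2})$ uniformly over the accepted points. ∎
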